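# Infinitely many links with the same colored Jones polynomial, for every color

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torus knot operators are evaluated on a solid torus whose core carries the representation of highest weight $(m-1)\rho$ of a simple Lie algebra. On this state all the $(m,k)$ torus knots act in the same way. It follows that, for every $n\ge 2$, each non-split link with at least two components, one of them unknotted, shares its $n$-th colored Jones polynomial with infinitely many other links. Infinite families on which the Jones polynomial and the $n$-th colored Jones polynomial are both constant are also constructed.

## 1. Introduction

A Wilson loop along a torus knot acts on the states of a solid torus by an explicit operator. These knot operators were obtained for $SU(N)$ in [1] and for any simple group in [2]. Their quantum group counterpart is the cabling formula of Rosso and Jones [3,4]. They are normally used to compute invariants. Here they are used to decide whether a colored Jones polynomial can take one value infinitely often.

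For the Jones and HOMFLY polynomials the answer is known. Kanenobu [5] found infinitely many knots with the same HOMFLY polynomial, and further families appear in [6,7]. Traczyk [8] found infinitely many closed 3-braids with proportional Kauffman brackets. Eliahou, Kauffman and Thistlethwaite [9] found infinitely many links with the Jones polynomial of an unlink.

These constructions use the fact that the skein space of a ball with four boundary points is two-dimensional. That space has dimension three for the Kauffman polynomial, and there the corresponding problem is open [10, Problem 1.91], [11]. It has dimension $n$ for the colored Jones polynomial $J_n$, the invariant of the $n$-dimensional representation of $sl_2$. Finite families with equal invariants are known in these cases [12,13,14]. To our knowledge, no infinite family of knots or links with the same $J_n$ was known for any $n\geq 3$.

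We settle this question for links, for all $n$. Let $L=U\cup L'$ be a link in which the component $U$ is unknotted, so that $L'$ lies in a solid torus. Tie this solid torus into the $(n,k)$ torus knot, and replace $U$ by the core along which that knot runs $n$ times. Call the result $L_{n,k}$. With zero framing on every component, we prove that
$$
J_n(L_{n,k})=J_n(L)\qquad\text{for all $k$ coprime to $n$.}\tag{1.1}
$$
Unless $U$ is split from $L'$, infinitely many of the links $L_{n,k}$ are distinct. Thus no single colored Jones polynomial is finite-to-one on links. None of them detects the Hopf link, the Whitehead link, the Borromean rings, or any non-split two-component two-bridge link. Formula (1.1) holds for every simple Lie algebra, with a suitable color on $U$ and arbitrary colors on $L'$.

We also treat two colors at once. For every $n$ there is an infinite family on which $J_2$ and $J_n$ are both constant. For $n=3$ these are two different specializations of the Kauffman polynomial. In the opposite direction, any two colors together are finite-to-one on graph links. All our examples have at least two components, and we do not settle the problem for knots or for the full Kauffman polynomial.

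Sect. 2 contains the operator calculation, and sect. 3 the proof of (1.1). Sect. 4 deals with two colors, and sect. 5 describes what remains open. Conventions and standard facts are collected in the Appendix.

## 2. Knot operators on a solid torus with a colored core

Throughout, $\mathfrak g$ is a complex simple Lie algebra. We write $J(L;V_1,\dots,V_c)$ for the Reshetikhin–Turaev invariant [15] of a framed oriented link with colors $V_1,\dots,V_c$. Components have zero framing unless we say otherwise.

### 2.1. Satellites

We use the satellite rule in the following form [15,16]. Let $P$ be a colored framed link in the solid torus, presented as the closure of a tangle. The tangle acts on a module
$$
\mathcal V=\bigoplus_\nu V_\nu\otimes M_\nu ,
$$
where the $M_\nu$ are the multiplicity spaces. Let $a_\nu$ be its trace on $M_\nu$, and put
$$
[P]=\sum_\nu a_\nu V_\nu .\tag{2.1}
$$
Then replacing a neighborhood of a framed component of any link by $P$ has the same effect on $J$ as coloring that component by $[P]$.

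### 2.2. The torus knot operator

Let $m\ge2$ and $k$ be coprime. Let $P_{m,k}=C\cup T$ be the following link in the standard solid torus $D^2\times S^1\subset S^3$. The component $C$ is the core. The component $T$ lies on a concentric torus, and runs $m$ times along $C$ and $k$ times around it. Thus $\operatorname{lk}(C,T)=k$.

The next proposition is the action of the knot operator on an arbitrary state [1,2]. We prove it by the argument that Rosso and Jones [3] give for an uncolored core.

**Proposition 2.1.** *Color $C$ by $V_\lambda$ and $T$ by $V_\mu$. Define integers $N_\nu$ by $\chi_\lambda\cdot\Psi^m\chi_\mu=\sum_\nu N_\nu\chi_\nu$. Then*
$$
[P_{m,k}]=\sum_\nu N_\nu\; q^{\frac km(c_\nu-c_\lambda)-mk\,c_\mu}\;V_\nu .\tag{2.2}
$$

**Proof.** Mark the center of $D^2$ and $m$ equally spaced points on a concentric circle. Let $\beta$ be the braid traced by these points as the disc turns through $2\pi/m$. Give the central strand the constant framing and the other strands the radial framing. The closure of $\beta^k$ is $P_{m,k}$, with framing $0$ on $C$ and $mk$ on $T$.

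The braid $\beta$ acts on $\mathcal V=V_\lambda\otimes V_\mu^{\otimes m}$. Its $m$-th power is the full twist of all $m+1$ ribbons, composed with a negative full twist of the central ribbon. So $\beta^m$ acts on $M_\nu$ by the scalar $q^{c_\nu-c_\lambda}$, and
$$
\beta|_{M_\nu}=q^{(c_\nu-c_\lambda)/m}\,\varepsilon_\nu,\qquad \varepsilon_\nu^m=1 .
$$
The eigenspaces of $\varepsilon_\nu$ are direct summands of the free $\mathbb C[[h]]$-module $M_\nu$. Hence $\operatorname{tr}\varepsilon_\nu^k$ is a constant, and we may compute it at $h=0$.

At $h=0$ the braid $\beta^k$ permutes the factors $V_\mu$. The permutation is an $m$-cycle, because $k$ is coprime to $m$. For $x$ in the maximal torus of the simply connected group of $\mathfrak g$, this gives
$$
\sum_\nu \operatorname{tr}(\varepsilon_\nu^k)\,\chi_\nu(x)=\operatorname{tr}_{\mathcal V}(x\beta^k)=\chi_\lambda(x)\,\chi_\mu(x^m).
$$
Therefore $\operatorname{tr}\varepsilon_\nu^k=N_\nu$. Changing the framing of $T$ from $mk$ to $0$ contributes the factor $q^{-mkc_\mu}$. ∎

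### 2.3. The Steinberg state

Put $\mathrm{St}_m=V_{(m-1)\rho}$. For $sl_2$ this is the irreducible representation of dimension $m$, so every nontrivial color is of this form. For $sl_3$ and $m=2$ it is the adjoint representation.

**Proposition 2.2.** *If $C$ is colored by $\mathrm{St}_m$ and $T$ by $V_\mu$, then*
$$
[P_{m,k}]=V_{m\mu+(m-1)\rho}.\tag{2.3}
$$
*In particular, this class does not depend on $k$.*

**Proof.** Let $\lambda=(m-1)\rho$ and $\nu=m\mu+(m-1)\rho$. Then $\lambda+\rho=m\rho$ and $\nu+\rho=m(\mu+\rho)$. The Weyl character formula gives
$$
\chi_\lambda\cdot\Psi^m\chi_\mu=\frac{\mathcal A_{m\rho}}{\mathcal A_\rho}\cdot\frac{\mathcal A_{m(\mu+\rho)}}{\mathcal A_{m\rho}}=\chi_\nu .\tag{2.4}
$$
This is the classical character identity for the Steinberg module [17]. It shows that (2.2) has a single term. For that term,
$$
c_\nu-c_\lambda=\tfrac12\left(m^2|\mu+\rho|^2-m^2|\rho|^2\right)=m^2c_\mu ,
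$$
so the exponent of $q$ is zero. ∎

## 3. Links with the same colored Jones polynomial

Let $L=U\cup L'$ be an oriented link in which $U$ is unknotted and $L'$ has $r\ge1$ components. The exterior $W$ of $U$ is a solid torus containing $L'$. Orient its core so that it links $U$ positively.

Regard $C\cup T=P_{m,k}$ as a link in $S^3$, and let $N(T)$ be a tubular neighborhood of $T$ disjoint from $C$. Choose an orientation-preserving homeomorphism $f:W\to N(T)$ that matches the oriented cores and the Seifert longitudes. Define
$$
L_{m,k}=C\cup f(L').\tag{3.1}
$$
Since $f$ matches the Seifert longitudes, it preserves linking numbers of curves in $W$. In particular it preserves zero framings. The linking number of $C$ with a component of $f(L')$ is $k$ times that of $U$ with the corresponding component of $L'$.

**Theorem 3.1.** *Let $m\geq2$.*

*(a) For every $k$ coprime to $m$, every simple $\mathfrak g$ and all colors $V_1,\dots,V_r$,*
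$$
J(L_{m,k};\mathrm{St}_m,V_1,\dots,V_r)=J(L;\mathrm{St}_m,V_1,\dots,V_r),\tag{3.2}
$$
*where $\mathrm{St}_m$ is the color of $C$ and of $U$.*

*(b) Suppose that no sphere separates $U$ from $L'$. Then, after omitting at most one value of $k$, the links $L_{m,k}$ with $k\ge2$ coprime to $m$ are pairwise non-isotopic.*

The two parts are proved in the next two subsections.

### 3.1. Equality of the invariants

Write $[L']=\sum_\mu a_\mu V_\mu$ for the class of the colored link $L'\subset W$. Apply the satellite rule to $T$. Then apply it again, with Proposition 2.2, to the unknot of which $C\cup T$ is a satellite. This gives
$$
J(L_{m,k};\mathrm{St}_m,V_1,\dots,V_r)=\sum_\mu a_\mu\,J(C\cup T;\mathrm{St}_m,V_\mu)=\sum_\mu a_\mu\dim_qV_{m\mu+(m-1)\rho}.
$$
The right side does not involve $k$.

For $k=1$, the curve $T$ is a torus curve that runs once along the solid torus complementary to $C$. It is therefore isotopic to the core of that solid torus. So $C\cup T$ is the positive Hopf link, and $L_{m,1}=L$. This proves (a).

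### 3.2. The links are distinct

Let $L_0$ be the non-split piece of $L$ containing $U$, and write $L=L_0\sqcup L_1$. By hypothesis $L_0\neq U$. The link $L_1$ lies in a ball in $W$ disjoint from $L_0$, so $L_{m,k}=(L_0)_{m,k}\sqcup L_1$. A link determines its non-split pieces, so we may assume that $L=L_0$.

The exterior $Y$ of $L$ is then irreducible. It has at least two boundary tori, so its boundary is incompressible. The exterior of $L_{m,k}$ is
$$
E_k=X_k\cup_{\partial N(T)}Y,
$$
where $X_k$ is the exterior of $C\cup T$.

Consider the Seifert fibration of $S^3$ that has $T$ as a regular fiber. Its exceptional fibers are $C$, of order $m$, and the other core, of order $k$. Hence $X_k$ fibers over an annulus with one cone point of order $k$. For $k\ge2$ it is irreducible, its boundary is incompressible, and the quotient of $\pi_1X_k$ by its center is $\mathbb Z*\mathbb Z/k$. So the manifolds $X_k$ are pairwise non-homeomorphic. If $Y$ is a thickened torus, then $E_k\cong X_k$ and we are done.

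In the remaining case we use two standard facts [18].

1. Suppose that a compact orientable irreducible 3-manifold with toral boundary is cut along incompressible tori into atoroidal and Seifert pieces. Suppose that no piece is a thickened torus, and that no two Seifert fibrations match across a torus. Then this is the JSJ decomposition, which is unique up to isotopy.
2. An orientable Seifert manifold with non-empty boundary has a unique fibration up to isotopy, unless it is a solid torus, a thickened torus, or the twisted $I$-bundle over the Klein bottle.

Let $Y_0$ be the JSJ piece of $Y$ adjacent to $\partial W$. It is neither a solid torus nor a thickened torus. It contains no Klein bottle, since it lies in $S^3$. So if $Y_0$ is Seifert fibered, its fibers have a well-defined slope on $\partial W$, independent of $k$.

The fibers of $X_k$ have slope $mk$ on $\partial N(T)$. The two fibrations therefore match for at most one $k$. For every other $k$, the JSJ pieces of $E_k$ are those of $Y$ together with $X_k$. These lists of pieces, counted with multiplicity, differ for different $k$. This proves (b), and Theorem 3.1. ∎

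### 3.3. The colored Jones polynomials

Take $\mathfrak g=sl_2$, $m=n$, and all colors equal to $\mathrm{St}_n$. Besides $J_n$ we consider $\hat J_n$, the version normalized by the total writhe, as the Jones polynomial usually is. The two differ by a monomial determined by the total linking number; see (A.3).

**Corollary 3.2.** *Let $L=U\cup L'$, where $U$ is unknotted and not split from $L'$. For every $n\ge2$, infinitely many links have the same $J_n$ as $L$. If $\operatorname{lk}(U,L')=0$, these links also have the same $\hat J_n$ as $L$.*

For the Whitehead link, $L_{n,k}$ consists of $C$ and an untwisted Whitehead double of the $(n,k)$ torus knot. For the Borromean rings, it consists of $C$ and the Bing double of that knot. In both cases all linking numbers vanish, so the normalization is immaterial.

For the Hopf link we obtain
$$
J_n(P_{n,k})=[n^2]\qquad\text{for all $k$ coprime to $n$.}\tag{3.3}
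$$
When $n=2$ these links are the closures of the odd powers of the half twist on three strands. In that case (3.3) is the known proportionality of their brackets; compare [8].

The same argument shows that, for every simple $\mathfrak g$ and every $m\geq2$, the invariant with all components colored by $\mathrm{St}_m$ is not finite-to-one.

## 4. Two colors at a time

The family $L_{n,k}$ is adapted to the color $n$. We first show that a suitable choice of $L$ makes it invisible to the Jones polynomial as well. We then show that no such choice exists among graph links.

### 4.1. The Jones polynomial together with $J_n$

**Theorem 4.1.** *For every $n\ge2$ there are infinitely many three-component links, with all linking numbers zero, that have the same Jones polynomial and the same $J_n$.*

**Proof.** We construct a link $L=U\cup L'$ such that $U$ is not split from $L'$, while the Kauffman bracket of $L'$ in $W$ is a multiple of the empty diagram. The cancellation we use is of the kind discovered by Eliahou, Kauffman and Thistlethwaite [9], and we verify it directly. For a knot in the solid torus whose bracket underestimates its wrapping number, see Ren [19].

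*A tangle identity.* Work in the Temperley–Lieb algebra on two strands, with $\sigma=A\cdot1+A^{-1}e$ and loop value $d=-A^2-A^{-2}$. Describe an element by its pair of eigenvalues on the idempotents $e/d$ and $1-e/d$. We have
$$
\sigma^3=A^3\cdot 1+g\,e,\qquad g=A-A^{-3}+A^{-7},\qquad gd=-A^3-A^{-9}.
$$
So $\sigma^3$ has eigenvalues $(-A^{-9},A^3)$.

Let $H=A^3e+g\cdot1$ be the tangle $\sigma^3$ turned through a right angle in the plane. The tangle $R=\sigma^3H$ is rational, and its eigenvalues are
$$
\big(-A^{-9}(A^3d+g),\;A^3g\big)=\big(A^{-4}+A^{-12}-A^{-16},\;A^4-1+A^{-4}\big).\tag{4.1}
$$

Let $G$ be the tangle consisting of two vertical strands and a closed component, which is the closure of $\sigma^3$ in a thin solid torus encircling both strands. In that solid torus the closed component equals $A^3x^2+gd$, where $x$ is the core. By (A.4), $x$ has eigenvalues $(d,-A^6-A^{-6})$. So $G$ has eigenvalues
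$$
\big(d(A^3d+g),\;A^{15}+A^3\big).
$$
Since $-A^{12}gd=A^{15}+A^3$, comparison with (4.1) gives
$$
G=-A^9d\cdot R.\tag{4.2}
$$

*The link.* Place $G$ in a ball $B$. Close it by the outside tangle $Z$ that joins the two upper ends and joins the two lower ends. The result $L'$ consists of an unknot $K$ and a trefoil. Let $U\subset\partial B$ be the boundary of the disc that separates the two strings of the rational tangle $R$. It is unknotted, since it lies on a sphere.

The trefoil lies inside $B$, so it does not link $U$. It encircles two oppositely oriented strands of $K$, so it does not link $K$. One string of $R$ joins the two left ends, so $U$ separates the left ends from the right ends. The knot $K$ crosses $\partial B$ in opposite directions at the two left ends, so $\operatorname{lk}(U,K)=0$.

*The component $U$ is not split from $K$.* Rational tangles correspond to slopes on the torus that double covers $\partial B$, branched over the four ends. The union of two rational tangles of slopes $u$ and $z$ has determinant $|u\cdot z|$. Let $u$, $z$ and $v$ be the slopes of the identity tangle, of $Z$ and of $R$. The tangle $e$ also has slope $z$.

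By (4.1), $R$ is proportional to neither $1$ nor $e$. Hence $u\cdot v\ne0$ and $v\cdot z\ne0$. Performing $j$ full twists along $U$ replaces $z$ by $z\pm2j(v\cdot z)v$. This turns $K$ into a knot of determinant
$$
|u\cdot z\pm2j(v\cdot z)(u\cdot v)|,
$$
which is unbounded in $j$. If $U$ were split from $K$, twisting along $U$ would not change $K$.

*The class of $L'$ is trivial.* Let $U^i$ denote $i$ parallel copies of $U$, placed just outside $B$. Replace $G$ by $R$ using (4.2). The copies of $U$ then bound disjoint discs that miss the rest of the link. Therefore
$$
\langle U^i\cup L'\rangle=d^{\,i}\langle L'\rangle\qquad(i\geq0).
$$
Let $p(x)\in\mathbb Z[A^{\pm1}][x]$ be the class of $L'$ in the skein module of $W$. Decorate $U$ by the Chebyshev polynomial $S_j$. By (A.4),
$$
S_j(d)\;p(-A^{2j+2}-A^{-2j-2})=S_j(d)\,\langle L'\rangle\qquad(j\geq0).
$$
Since $S_j(d)\ne0$, the polynomial $p$ takes one value at infinitely many points, and so it is constant. Passing to zero framing only multiplies $p$ by a unit.

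It follows that the bracket of the zero-framed link $L_{n,k}$ does not depend on $k$. By Theorem 3.1, neither does $J_n(L_{n,k})$, and infinitely many of these links are distinct. All their linking numbers are zero. ∎

The invariants $\hat J_2$ and $\hat J_3$ are the $sp(2)$ and $so(3)$ specializations of the Kauffman polynomial [20]. So the case $n=3$ gives infinitely many links whose Kauffman polynomials agree along both of these curves.

### 4.2. Graph links

A *graph link* is a link obtained from unknots by the following operations.

1. Take a split union or a connected sum.
2. Add a $(p,l)$ curve on the boundary of a tubular neighborhood of a component $K$. Here $p$ and $l$ are coprime, and the curve runs $p$ times along $K$ and links it $l$ times.
3. Replace $K$ by such a curve with $|p|\ge2$.

These are the links whose exteriors are graph manifolds [21, §9], but we use only the description above. The links in (3.3) are graph links, so a single $J_n$ is not finite-to-one on this class.

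**Theorem 4.2.** *Let $n\neq n'$ be integers, both at least $2$. Only finitely many graph links have given values of $J_n$ and $J_{n'}$. Only finitely many graph links have a given Kauffman polynomial.*

**Proof.** For a link with components $K_1,\dots,K_c$, put
$$
s(L)=\sum_{i<j}\operatorname{lk}(K_i,K_j)^2,\qquad a(L)=\sum_i a_2(K_i),
$$
where $a_2$ is the second coefficient of the Conway polynomial. We claim that
$$
\frac{J_n(L)}{[n]^c}=1+(n^2-1)\Big(\frac{n^2-1}{24}\,s(L)-a(L)\Big)h^2+O(h^3).\tag{4.3}
$$

To see this, evaluate the Kontsevich integral with the $sl_2$ weight system [22]. A chord diagram vanishes if some circle carries exactly one endpoint, because the generators are traceless. Up to order two, only two kinds of term remain: the contributions of the individual components, and pairs of chords joining the same two circles.

The first kind is proportional to $(n^2-1)a_2$, and the constant is fixed by the relation $V''(1)=-6a_2$ for the Jones polynomial. The second kind is proportional to $\operatorname{lk}^2$, and the constant is fixed by the value $[n^2]$ of the Hopf link. This proves (4.3).

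The value at $h=0$ gives $c$, and by (4.3) two colors then give $s$ and $a$. The Kauffman polynomial determines $\hat J_2$ and $\hat J_3$. Their terms linear in $h$ give the total linking number, and hence $J_2$ and $J_3$. It therefore suffices to show that only finitely many graph links have a given value of
$$
w(L)=c-1+s(L)+a(L).
$$

Let $K'$ be the $(p,l)$ curve around $K$, and let $X$ be any other component. Then
$$
a_2(K')=p^2a_2(K)+\frac{(p^2-1)(l^2-1)}{24},\qquad \operatorname{lk}(K',X)=p\operatorname{lk}(K,X).\tag{4.4}
$$
The last term of the first formula is non-negative for coprime $p,l$, and $a_2$ is additive under connected sum. So $a_2\ge0$ on every component of a graph link.

Call a component *idle* if its $a_2$ and all its linking numbers vanish. We claim that an idle component is an unknot split from the rest of the link. This follows by induction on the construction.

- A component not involved in the last operation is idle afterwards only if it was idle before, and it remains a split unknot.
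- A connected sum of two components is idle only if both summands were.
- In operation 2, if $K$ or $K'$ is idle afterwards, then $l=0$ and $p=\pm1$. So $K'$ is an unlinked parallel of a component that was idle before.
- In operation 3, if $K'$ is idle, then $K$ was idle and $|l|=1$.

In each case the claim is inherited. In particular, $w(L)=0$ only for the unknot.

We now use induction on $w$. Let $L$ have $w(L)=w>0$, and consider the last operation in a shortest construction of $L$.

Suppose it is operation 1. For a split union $w=w_1+w_2+1$. For a connected sum $w=w_1+w_2$, and neither summand is the unknot. So both summands have smaller $w$, and there are finitely many possibilities.

Suppose it is operation 2 or 3, applied to a component $K$ of a link $L_0$. First assume that $K$ is idle and $|l|=1$. Operation 3 would then give $L=L_0$, contrary to minimality. Operation 2 replaces the split unknot $K$ by a split Hopf link, whatever the value of $p$, and $w(L_0)<w$.

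In all other cases (4.4) gives $w(L_0)<w$, and it remains to bound $l$ and $p$. In operation 2 we have $l^2\le w$. In operation 3 we have $(l^2-1)/8\le w$. If $|l|\ge2$, then $(p^2-1)/8\le w$. If $l=0$, then $|p|=1$. If $|l|=1$, then $K$ is not idle, and (4.4) gives $p^2\le w$. So there are again finitely many possibilities. ∎

For the links in (3.3) we have $s=k^2$ and $a=(n^2-1)(k^2-1)/24$. By (4.3), every color $n'\ge 2$ other than $n$ determines $|k|$. Thus $J_n$ is the only colored Jones polynomial that is constant on this family.

## 5. Conclusions and prospects

On a core colored by $\mathrm{St}_m$, the $(m,k)$ knot operator produces a single irreducible representation, with coefficient one. This gives the identity (3.2), and with it infinite families of links with the same $J_n$ for every $n$. Theorem 4.1 shows that the Jones polynomial can be held fixed at the same time.

The case of knots remains open for $n\ge3$. Proposition 2.2 has no direct analogue there. At $h=0$, a one-component pattern of winding number $m\geq2$ colored by a nontrivial representation of $sl_2$ has class $\Psi^m\chi$, which is not an irreducible character. The problem for the two-variable Kauffman polynomial also remains open, and Theorem 4.2 shows that graph links cannot provide an infinite family for it.

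A natural next step is to find, for each $n\geq 3$, a link in the solid torus that is not contained in a ball and whose class in the color $n$ is a multiple of the trivial representation. Sect. 4.1 provides one for $n=2$. Iterated satellites of such patterns would be natural candidates for families on which any given finite set of colors is constant.

## Appendix

**Group-theoretical conventions.** Let $\mathcal W$ be the Weyl group of $\mathfrak g$ and $\rho$ the sum of the fundamental weights. Short roots have squared length $2$. The irreducible representation of highest weight $\lambda$ is $V_\lambda$, and its character is
$$
\chi_\lambda=\frac{\mathcal A_{\lambda+\rho}}{\mathcal A_\rho},\qquad \mathcal A_\xi=\sum_{\omega\in\mathcal W}\operatorname{sgn}(\omega)\,e^{\omega\xi}.\tag{A.1}
$$
The Adams operation $\Psi^m$ is the ring homomorphism $e^\xi\mapsto e^{m\xi}$.

We work with $U_h(\mathfrak g)$ over $\mathbb C[[h]]$, and put $q=e^h$. Tensor products decompose as they do for $\mathfrak g$, and the braiding reduces to the flip at $h=0$ [22]. A positive full twist of a ribbon colored by $V_\lambda$ acts by $q^{c_\lambda}$, where
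$$
c_\lambda=\tfrac12\left(|\lambda+\rho|^2-|\rho|^2\right).\tag{A.2}
$$

**Link invariants.** The empty link has invariant $1$, and the zero-framed unknot has invariant $\dim_qV_\lambda$. For $sl_2$, $J_n(L)$ is the invariant with every component zero-framed and colored by the $n$-dimensional representation. Its value on the unknot is
$$
[n]=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}}.
$$
If $\ell(L)$ is the sum of the pairwise linking numbers, then
$$
\hat J_n(L)=q^{-(n^2-1)\ell(L)/2}J_n(L).\tag{A.3}
$$
Up to the usual conventions for the sign and the variable, $\hat J_2/[2]$ is the Jones polynomial.

**The Kauffman bracket.** The bracket is normalized by $\langle\emptyset\rangle=1$. For a zero-framed link it equals $J_2$ at $A^4=q^{\pm1}$, up to a sign depending only on the number of components. The skein module of the solid torus is $\mathbb Z[A^{\pm1}][x]$, where $x$ is the core. The closure of the $j$-th Jones–Wenzl idempotent is $S_j(x)$, where $S_0=1$, $S_1=x$ and $S_{j+1}=xS_j-S_{j-1}$. A loop encircling this idempotent multiplies it by
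$$
-A^{2j+2}-A^{-2j-2}.\tag{A.4}
$$
These facts are proved in [23, Chs. 13 and 14].
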